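\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\Large\bf One-variable Metrics with Arbitrary Fluxes}
\vskip 1.5cm
{\bf Abstract}
\end{center}
\begin{quote}
Gravity coupled to a dilaton and a form field is solved, for fields depending on one variable, by an explicit series built on a Kasner metric. The dimension, signature and dilaton coupling are arbitrary, the metric need not be block diagonal, and the flux may have many components. The series gives every purely electric or magnetic Bianchi I cosmology with non-zero scalar charge. For the supergravity couplings $\Delta=4/N$, and for no other positive $\Delta$, it always converges over the whole life of the universe. A related formula gives all Bianchi I solutions of eleven-dimensional supergravity, including the oscillatory ones.
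\end{quote}
\end{titlepage}

\section{INTRODUCTION}
The basic anisotropic solution of Einstein's equations is the Kasner metric \cite{kasner}. It has been extended to non-diagonal form \cite{landau}, to a free scalar field \cite{BK} and to any signature \cite{harvey}. In $D$ dimensions these solutions can all be written as \cite{FS}
\begin{equation}
ds^{2}=\epsilon_{0}\,\omega^{2}d\chi^{2}+g_{ij}(\chi)\,dx^{i}dx^{j},\qquad \omega=\sqrt{|\det g|},\qquad \epsilon_0=\pm1, \label{met}
\end{equation}
with $g$ and the scalar $\phi$ equal to
\begin{equation}
g_0=\eta\,e^{2\chi\lambda},\qquad \phi_0=s\chi+\mathrm{const},\qquad \tr\lambda^{2}+\tfrac12 s^{2}=(\tr\lambda)^{2}. \label{seed}
\end{equation}
Here $\eta$ and $\lambda$ are constant real matrices, $\eta$ is invertible, and $\eta$ and $\eta\lambda$ are symmetric.

Adding a gauge field leads to Melvin solutions and their dilatonic and cosmological versions \cite{melvin,GM,s1}. Our subject is the action
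\begin{equation}
\int d^{D}x\sqrt{|g_D|}\left(R-\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac{\varepsilon}{2\,m!}\,e^{\beta\phi}\mathcal{F}_m^2\right),\qquad \varepsilon=\pm1, \label{act}
\end{equation}
with $D\geq4$ and $1\leq m\leq D-1$. We use the abbreviations
\begin{equation}
n=D-1,\qquad q=m-1,\qquad \tilde q=D-2-q,\qquad \Delta=\beta^2+\frac{2q\tilde q}{D-2}.
\end{equation}
The usual truncations of maximal supergravity have $\Delta=4/N$ with $N$ a positive integer \cite{LP}, and $N=1$ in ten and eleven dimensions.

Fakhredin and Sabra \cite{FS} found four families of solutions of (\ref{act}) for every $\beta$ and every signature. They took a form with one component and a metric that is block diagonal with respect to it, which leaves a Liouville equation. The extension to several gauge fields in \cite{SS} uses the same kind of ansatz. Further solutions are known when the equations reduce to finite Toda chains \cite{LMPX,LOW,IM} or to geodesics on a finite-dimensional symmetric space \cite{FreS}.

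Much less is known without such restrictions. Solutions with Kasner asymptotics were shown in \cite{DHRW} to exist near the singularity, without a formula for them. In eleven dimensions the generic Bianchi I solution is expected to oscillate indefinitely \cite{DH}. Its equations are a truncation of the $E_{10}$ coset model \cite{DHN}, whose solution as an exponential in the Kac--Moody group was given formally in \cite{KN,HLPS}.

We remove the restrictions of \cite{FS} on the metric and the flux, and obtain three results.
\begin{itemize}
\item[(A)] For every $\beta$ and signature, we give an explicit solution for each background (\ref{seed}) and each flux that dies out on it as $\chi\to-\infty$ and obeys the momentum constraint. The solutions of \cite{FS} are a case in which our series is binomial.
\item[(B)] For every $\beta$, this family contains all purely electric or magnetic cosmologies, apart from at most a hypersurface of initial data.
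\item[(C)] For $\Delta=4/N$, the matrix $\det(g)\,g^{-1}$ of any such cosmology is the Laplace transform of a positive measure, whose open interval of convergence is the interval of existence. This also holds for eleven-dimensional supergravity with both fluxes and the Chern--Simons term.
\end{itemize}
The algebraic method is the integration of Toda systems by Gauss decomposition, due to Kostant \cite{kostant} and to Leznov and Saveliev \cite{LS}. Convergence for affine algebras was studied by Goodman and Wallach \cite{GW}. The algebra needed here is in general not even of Kac--Moody type, so convergence and completeness need separate proofs.

Section two puts the field equations in algebraic form. Results (A) and (B) are derived in section three and (C) in section four. We discuss their scope in section five.

\section{EQUATIONS OF MOTION}
Let the metric be (\ref{met}) with arbitrary $g(\chi)$, let $\phi$ and $\mathcal F$ depend only on $\chi$, and put $d\tau=\omega\,d\chi$. The gauge equations and the Bianchi identity give
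\begin{equation}
\mathcal F^{\tau i_1\dots i_q}=\frac{e^{-\beta\phi}}{\omega}\,Q^{i_1\dots i_q},\qquad
\frac1{m!}\,\epsilon^{j_1\dots j_{\tilde q}i_1\dots i_m}\mathcal F_{i_1\dots i_m}=\tilde Q^{j_1\dots j_{\tilde q}}, \label{flux}
\end{equation}
where $\epsilon$ is the Levi-Civita symbol and $Q$, $\tilde Q$ are constant antisymmetric tensors. We collect them into
\begin{equation}
C=\big(\sqrt{\varepsilon}\,Q,\ \sqrt{\tilde\varepsilon}\,\tilde Q\big)\in U=\wedge^q\mathbb C^n\oplus\wedge^{\tilde q}\mathbb C^n,\qquad \tilde\varepsilon=-\varepsilon\epsilon_0\operatorname{sgn}\det g .
\end{equation}
For tensors of rank $q$ define
\[
X\cdot\hat X=\frac1{q!}X_{c_1\dots c_q}\hat X_{c_1\dots c_q},\qquad T(X,\hat X)_{ab}=\frac1{(q-1)!}X_{ac_2\dots c_q}\hat X_{bc_2\dots c_q},
\]
with $T=0$ for rank zero. On $U$ we add the contributions of the two summands. These products are bilinear. We write $Z^2=Z\cdot Z$, and $|Z|$ for the Hermitian norm.

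An element $v=(e,\phi)$ of the group $GL(n,\mathbb C)\times\mathbb C$ acts on $Z=(X,Y)\in U$ by
\[
v[Z]=\big(e^{-\beta\phi/2}(\wedge^qe)X,\ e^{\beta\phi/2}(\wedge^{\tilde q}e)Y\big).
\]
We denote by $S[Z]$ the corresponding action of an element $S=(A,b)$ of the Lie algebra $\fg_0=\mathfrak{gl}(n)\oplus\mathbb C$. Transposition acts on the matrix entry only. Set
\begin{align}
(S,\hat S)&=\tr A\hat A-\tr A\,\tr\hat A+\tfrac12b\hat b, \label{form}\\
\mu(Z,\hat Z)&=\Big(T(Z,\hat Z)-\frac{q\,X\cdot\hat X+\tilde q\,Y\cdot\hat Y}{D-2}\,\mathbf 1,\ \ \beta\,(Y\cdot\hat Y-X\cdot\hat X)\Big).
\end{align}
Substitution gives the first of the following identities, and the second follows from it:
\begin{equation}
\big(\mu(Z,W),S\big)=S[Z]\cdot W,\qquad v\,\mu(Z,W)\,v^{-1}=\mu\big(v[Z],(v^{T})^{-1}[W]\big). \label{mu}
\end{equation}

Now write $g=e^Te$, with $e$ complex if $g$ is not positive. We transport the frame by $e'=\frac12e\,g^{-1}g'$, where a prime is $d/d\chi$, so that $K=e'e^{-1}$ is symmetric. Put
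\[
v=(e,\phi),\qquad P=v'v^{-1}=(K,\phi'),\qquad Z=v[C].
\]
Since $R^i{}_j=-\epsilon_0\,(g^{-1}g')'{}^i{}_j/2\omega^2$, the $(ij)$ Einstein equations and the scalar equation become
\begin{equation}
P'=-\tfrac12\mu(Z,Z),\qquad Z'=P[Z]. \label{eom}
\end{equation}
The other Einstein equations are the constraints
\begin{equation}
(P,P)+\tfrac12Z^2=0,\qquad Q\wedge\tilde Q=0. \label{con}
\end{equation}
By (\ref{mu}), the quantity $(P,P)+\frac12Z^2$ is conserved. In terms of $h=v^Tv=(g,2\phi)$, Eqs.~(\ref{eom}) are equivalent to
\begin{equation}
(h^{-1}h')'=-\mu\big(C,h[C]\big). \label{toda}
\end{equation}

Take a second copy $U^\dagger$ of $U$, and let $\fg$ be the Lie algebra generated by $\fg_0$, $U$ and $U^\dagger$ with the relations
\begin{equation}
[S,Z]=S[Z],\qquad [S,W^\dagger]=-(S^T[W])^\dagger,\qquad [Z,W^\dagger]=\mu(Z,W). \label{alg}
\end{equation}
By (\ref{mu}), $U^\dagger\oplus\fg_0\oplus U$ is a local Lie algebra. It is therefore the part of degrees $-1,0,1$ of the graded algebra $\fg$ \cite{kac68}. The map $\dagger$ extends to a complex-linear anti-involution of $\fg$, equal to transposition on $\fg_0$.

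We shall use the two representations
\begin{equation}
\rho(e,\phi)=\det(e)\,(e^T)^{-1}\qquad\text{and}\qquad\rho(e,\phi)=e^{\phi/2}. \label{rho}
\end{equation}
For these, $\rho(h)$ equals $G=\det(g)\,g^{-1}$ and $e^\phi$ respectively. Once the sign of $\det g$ is fixed, $G$ determines $g$.

For a product $w$ of elements of $\fg$, define a matrix $\langle w\rangle$ by
\begin{equation}
\langle1\rangle=\mathbf 1,\quad\langle Zw\rangle=\langle wW^\dagger\rangle=0,\quad\langle Sw\rangle=\rho(S)\langle w\rangle,\quad\langle wS\rangle=\langle w\rangle\rho(S). \label{rules}
\end{equation}
The Poincar\'e--Birkhoff--Witt theorem shows that these rules are consistent. Group elements inside a bracket are moved to the right using $vZv^{-1}=v[Z]$ and then replaced by $\rho(v)$. Brackets of non-zero degree vanish. Commuting $W^\dagger$ to the right gives, with $\mu_j=\mu(Z_j,W)$,
\begin{align}
\langle w\,W^\dagger Z_1\cdots Z_k\rangle={}&-\sum_{j}\langle w\,Z_1\cdots\widehat{Z_j}\cdots Z_k\rangle\,\rho(\mu_j)\notag\\
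&-\sum_{j<l}\langle w\,Z_1\cdots\widehat{Z_j}\cdots\mu_j[Z_l]\cdots Z_k\rangle, \label{wick}
\end{align}
where the wide hat marks an omitted factor. Every bracket is thus a finite sum of tensor contractions. For example, $\langle W^\dagger Z\rangle=T(W,Z)$ in the first representation. The right side of (\ref{wick}) has at most $k^2$ terms, so by induction
\begin{equation}
\big|\langle W_k^\dagger\cdots W_1^\dagger Z_1\cdots Z_k\rangle\big|\leq c^k\,(k!)^2\prod_j|W_j|\,|Z_j| . \label{bound}
\end{equation}
Here and below $c$ denotes a positive constant independent of $k$.

\section{GENERAL SOLUTIONS}
A background (\ref{seed}) has the form $h_0(\chi)=h_0(0)e^{2\chi\Lambda}$ with $\Lambda=(\lambda,s)$. Its frame is $v_0(\chi)=v_0(0)e^{\chi\Lambda}$. We take a flux with $Q\wedge\tilde Q=0$ and
\begin{equation}
Z_0(\chi)\equiv v_0(\chi)[C]\longrightarrow0\qquad(\chi\to-\infty). \label{decay}
\end{equation}
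This means that $C$ has components only in generalized eigenspaces of $\Lambda$ whose eigenvalues $a$ have positive real part. In terms of the eigenvalues $\lambda_i$ of $\lambda$,
\[
a=\lambda_{i_1}+\dots+\lambda_{i_q}-\tfrac12\beta s\qquad\text{or}\qquad a=\lambda_{j_1}+\dots+\lambda_{j_{\tilde q}}+\tfrac12\beta s .
\]
Put $C(t)=e^{t\Lambda}[C]$, $M_0=1$ and
\begin{equation}
M_k=2^{-k}\int_{t_1<\dots<t_k<0}C(t_1)\cdots C(t_k)\,d^kt. \label{M}
\end{equation}
If $\lambda$ is diagonalizable, then $C=\sum C_a$ with $\Lambda[C_a]=aC_a$, and
\begin{equation}
M_k=\sum_{a_1,\dots,a_k}\frac{C_{a_1}\cdots C_{a_k}}{2^k\,a_1(a_1+a_2)\cdots(a_1+\dots+a_k)}. \label{Md}
\end{equation}
We shall show that the field equations are solved by
\begin{equation}
\rho\big(h(\chi)\big)=\sum_{k=0}^\infty\big\langle M_k^\dagger\,h_0(\chi)\,M_k\big\rangle . \label{sol}
\end{equation}

First replace $C$ by $zC$ and work with formal power series in $z$. The sum $M=\sum M_k$ is an ordered exponential, so it lies in the group $\exp(z\fg[[z]])$. Conjugation by $e^{t\Lambda}$ moves the upper limit in (\ref{M}) from $0$ to $t$. Differentiating in $t$ gives $[\Lambda,M]=\frac12MC$. Hence $\Omega=M^\dagger h_0M$ satisfies
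\begin{equation}
\Omega^{-1}\Omega'=2M^{-1}\Lambda M=2\Lambda+C. \label{Om}
\end{equation}
Order by order in $z$, the element $\Omega$ factorizes uniquely into group elements generated by the positive, zero and negative degrees. Since $\Omega^\dagger=\Omega$, the factorization reads
\[
\Omega=u\,h\,u^\dagger,\qquad h^T=h,\qquad u=\exp(W+\text{higher degrees}),\qquad W\in U .
\]
Then $\langle\Omega\rangle=\rho(h)$, which is (\ref{sol}). Eq.~(\ref{Om}) becomes
\[
h^{-1}u^{-1}u'h+h^{-1}h'+(u^\dagger)'(u^\dagger)^{-1}=u^\dagger(2\Lambda+C)(u^\dagger)^{-1}.
\]
Its components of degree one and zero are
\[
W'=h[C],\qquad h^{-1}h'=2\Lambda-\mu(C,W).
\]
Together these give (\ref{toda}) to all orders in $z$.

Next we prove convergence. The element $v_0M_kv_0^{-1}$ is given by (\ref{M}) with $C(t)$ replaced by $Z_0(\chi+t)$. The two ordered integrals in the $k$-th term of (\ref{sol}) supply a factor $(k!)^{-2}$, which cancels the factorials in (\ref{bound}). Thus, also for complex $\chi$,
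\begin{equation}
\big|\rho(v_0^T)^{-1}\langle M_k^\dagger h_0M_k\rangle\,\rho(v_0)^{-1}\big|\leq(cI^2)^k,\qquad I=\int_{-\infty}^0|Z_0(\chi+t)|\,dt. \label{geo}
\end{equation}
By (\ref{decay}), $I$ decays exponentially as $\operatorname{Re}\chi\to-\infty$ with $\operatorname{Im}\chi$ bounded. Far enough in this region the series converges uniformly for $|z|\leq1$. The representations (\ref{rho}) together are locally faithful, so the series defines a true solution of (\ref{toda}) there, with
\begin{equation}
h=v_0^T\gamma\,v_0,\qquad\gamma=1+O(I^2). \label{gam}
\end{equation}
By Cauchy's estimate $\gamma'$ also decays exponentially. The conserved quantity $(P,P)+\frac12Z^2$ therefore equals its limit $(\Lambda,\Lambda)$, which vanishes by (\ref{seed}). Each term of (\ref{sol}) is even in $Q$ and in $\tilde Q$ separately, so the square roots in $C$ drop out and the solution is real.

Let $J$ be the maximal real interval to which this solution extends. It can be recovered on all of $J$ by the summation method of M.~Riesz \cite{riesz}. Define
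\[
(\mathcal R_\delta f)(\chi)=\frac1{2\pi i}\int e^{t}f(\chi-\delta\log t)\,\frac{dt}t ,
\]
where the Hankel contour consists of a circle about $t=0$ and the two sides of the negative axis outside it. The operator $\mathcal R_\delta$ divides $e^{E\chi}$ by $\Gamma(1+\delta E)$.

Fix $\chi\in J$. If the circle is large, $\chi-\delta\log t$ stays where (\ref{sol}) converges, and (\ref{geo}) allows termwise integration. For small $\delta$, the function $\rho(h)$ is holomorphic on the half-strip of width $2\pi\delta$ to the left of $\chi$, and grows at most exponentially there. We may therefore shrink the circle to unit radius. Dominated convergence then gives
\begin{equation}
\rho\big(h(\chi)\big)=\lim_{\delta\downarrow0}\sum_{k=0}^\infty\mathcal R_\delta\big\langle M_k^\dagger h_0M_k\big\rangle(\chi),\qquad\chi\in J. \label{glob}
\end{equation}
We have established the following.

\medskip\noindent\textbf{(A)} \emph{Let $D$, $m$, $\beta$, $\varepsilon$ and the signature be arbitrary. For each background (\ref{seed}) and each flux obeying (\ref{decay}) and $Q\wedge\tilde Q=0$, Eqs.~(\ref{flux}) and (\ref{sol}) give an exact solution of (\ref{act}). The series converges near $\chi=-\infty$, and (\ref{glob}) gives the solution on its whole interval of existence.}\medskip

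To compare with \cite{FS}, let $C$ be a single non-null decomposable tensor with $\Lambda[C]=aC$. Then $M=\exp(C/2a)$. We also have $\mu(Z_0,Z_0)[Z_0]=\frac12\Delta Z_0^2Z_0$ and $T(Z_0,Z_0)=Z_0^2\,\Pi$, where $\Pi$ projects on the plane of $Z_0$. For the first representation, (\ref{wick}) gives
\[
\langle(Z_0^\dagger)^kZ_0^k\rangle=k!\,(Z_0^2)^k\prod_{j=0}^{k-1}\Big(\Pi-\frac{j\Delta}4\Big),
\]
where $Z_0^k$ on the left is the $k$-fold product in the algebra. The series sums to
\begin{equation}
G=\rho(v_0)^T\left[\mathbf 1-\Pi+\Big(1+\frac{\Delta Z_0^2}{16a^2}\Big)^{4/\Delta}\Pi\right]\rho(v_0). \label{FS}
\end{equation}
These are the four families of \cite{FS}: the flux is electric or magnetic, and $\tr\lambda$ is $1$ or $0$. Their variable $\sigma$ is $e^\chi$, and negative $a$ is reached by reversing $\chi$.

As an example outside these families, take an electric Maxwell field ($q=1$) in an oblique direction, with $\eta=\mathbf 1$, $\phi_0=s\chi$ and diagonal $\lambda$. Put $a_i=\lambda_i-\frac12\beta s$ and $z_i=\sqrt\varepsilon\,Q^i\sigma^{a_i}$. Eq.~(\ref{wick}) gives $\langle W_2^\dagger W_1^\dagger Z_1Z_2\rangle=(2-\frac\Delta2)(W_1\cdot Z_1)\,W_2Z_2^T$, so that
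\begin{align}
G^{ij}=\sigma^{2\tr\lambda-\lambda_i-\lambda_j}\Big[&\delta_{ij}+\frac{z_iz_j}{4a_ia_j}\notag\\
&+\frac{4-\Delta}{32}\sum_l\frac{z_iz_jz_l^2}{a_l^2(a_l+a_i)(a_l+a_j)}+\dots\Big].
\end{align}

We now ask which solutions are of the form (\ref{sol}). By a cosmology we mean a solution with $\epsilon_0=-1$, $\varepsilon=1$ and $g$ positive definite, so that $P$ and $Z$ are real. Let the flux be non-zero and purely electric, with $q\geq1$, and keep only that summand of $U$. The magnetic case follows on replacing $(q,\beta)$ by $(\tilde q,-\beta)$. With $\theta=\tr K$, Eqs.~(\ref{eom}) and (\ref{con}) give
\begin{equation}
\theta'=\frac{q\,Z^2}{2(D-2)},\qquad\phi''=\frac\beta2Z^2,\qquad\theta^2=\tr K^2+\tfrac12\phi'^2+\tfrac12Z^2. \label{th}
\end{equation}
There is thus a conserved scalar charge
\begin{equation}
\Sigma(P)=\phi'-\frac{\beta(D-2)}q\,\theta .
\end{equation}
We assume that $\Sigma\neq0$.

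By (\ref{th}), $\theta$ never vanishes, and we orient $\chi$ so that $\theta>0$. Towards the past $\theta$ decreases, and it bounds $P$ and $Z$. Hence the solution extends to $\chi=-\infty$, and
\[
r(\chi)=\int_{-\infty}^\chi Z^2<\infty,\qquad P=P_0+p,\qquad p=O(r),
\]
for a constant $P_0$. Since $(Z^2)'$ is bounded, $Z\to0$, and so $(P_0,P_0)=0$.

Split $Z=Z_++Z_c+Z_-$ according to the positive, zero and negative eigenvalues of the symmetric operator $P_0$ on $U$. Let $a>0$ be a lower bound for the moduli of its non-zero eigenvalues. Then
\[
\pm|Z_\pm|'\geq a|Z_\pm|-o(1)|Z|,\qquad\big||Z_c|'\big|\leq o(1)|Z|\qquad(\chi\to-\infty).
\]
Lemma A.1 of Merle and Zaag \cite{MZ} applies to any three non-negative functions that obey these inequalities, tend to zero and have non-vanishing sum. It states that either $|Z_+|/|Z|\to1$ or $|Z_c|/|Z|\to1$.

Suppose the second alternative holds. From (\ref{mu}) and (\ref{eom}),
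\begin{align*}
\big[(p,p)+\tfrac12Z_c^2\big]'&=-p[Z]\cdot(Z-Z_c)=o(rr'),\\
(P_0,p)'&=-\tfrac12P_0[Z]\cdot Z=o(r').
\end{align*}
Integrating from $-\infty$, we see that any limit point $y$ of $p/r$ satisfies $(y,y)\leq0$ and $(y,P_0)=0$. By (\ref{th}), the matrix part of $y$ has trace $q/(2D-4)\neq0$, and $\Sigma(y)=0$. The form (\ref{form}) is Lorentzian on real symmetric elements. A null vector orthogonal to a non-zero causal vector is a multiple of it, so $P_0$ is a multiple of $y$. This gives $\Sigma=0$, a contradiction.

The first alternative therefore holds. It implies $(\log Z^2)'\geq a$ near $-\infty$, so $(P,Z)$ tends exponentially to the equilibrium $(P_0,0)$ of (\ref{eom}). The solutions with this property form the unstable manifold of the equilibrium. Locally this is a graph over the positive eigenspace $U_+$ of $P_0$ \cite[Ch.~IX]{hartman}.

Consider now the solutions (\ref{sol}) with $v_0=e^{\chi P_0}$ and small $C\in U_+$. By (\ref{gam}), $\gamma-1$ and $\gamma'$ are $O(|C|^2e^{2a\chi})$ for $\chi\leq0$. The frame $\gamma^{1/2}v_0$ is brought to the gauge of symmetric $K$ by a rotation that differs from the identity by the same order. These solutions thus lie on the local unstable manifold, and $Z(0)=C+O(|C|^3)$ depends analytically on $C$. By the inverse function theorem they fill a neighbourhood of the equilibrium in that manifold.

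After a shift of $\chi$, the given solution has the same $(P,Z)$ as one of them. The two frames then differ by a constant right factor. That factor and the shift can be absorbed in $h_0(0)$, $\Lambda$ and $C$, since (\ref{sol}) is covariant.

Finally, if $\Sigma=0$, then (\ref{th}) and $\tr K^2\geq\theta^2/n$ contradict the inequality
\begin{equation}
\beta^2\geq\frac{2q^2}{(D-1)(D-2)}. \label{thr}
\end{equation}
Our second result is therefore as follows.

\medskip\noindent\textbf{(B)} \emph{For all $D$, $\beta$ and $q\geq1$, every purely electric cosmology with $\Sigma\neq0$, oriented so that it expands, is one of the solutions (A). If (\ref{thr}) holds, every purely electric cosmology is one of them. The same is true of magnetic cosmologies, with $(\tilde q,-\beta)$ in place of $(q,\beta)$.}\medskip

For $D=10$ and $\Delta=4$ we have $\beta^2=(4-q)^2/4$, and (\ref{thr}) fails only for $q=4,5$. In particular, (\ref{sol}) gives all cosmologies with an arbitrary magnetic three-form or an arbitrary electric four-form.

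\section{SUPERGRAVITY COUPLINGS}
We next treat solutions that need not have a Kasner limit. By (\ref{alg}), Eqs.~(\ref{eom}) have the Lax form
\begin{equation}
L'=[B,L],\qquad L=2P+Z+Z^\dagger,\qquad B=\tfrac12(Z^\dagger-Z). \label{lax}
\end{equation}
In $\langle L^k\rangle'=\langle BL^k\rangle-\langle L^kB\rangle$, insert $B=\frac12L-P-Z$ in the first term and $B=P+Z^\dagger-\frac12L$ in the second. The rules (\ref{rules}) give
\[
\langle L^k\rangle'=\langle L^{k+1}\rangle-\rho(P)\langle L^k\rangle-\langle L^k\rangle\rho(P).
\]
Since $v'=Pv$ and $P^T=P$, induction on $k$ yields
\begin{equation}
\frac{d^k}{d\chi^k}\,\rho(h)=\rho(v)^T\langle L^k\rangle\,\rho(v). \label{mom}
\end{equation}
This holds for every solution, whatever the coupling and signature.

Now let $\Delta=4/N$. We consider cosmologies of three kinds:
\begin{itemize}
\item[(i)] purely electric with $q\geq1$, or purely magnetic with $\tilde q\geq1$;
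\item[(ii)] with both fluxes, when $1\leq\min(q,\tilde q)\leq2/N$;
\item[(iii)] those of eleven-dimensional supergravity, with both fluxes and the Chern--Simons term.
\end{itemize}
Case (ii) includes the full NS--NS sector, for which $m=3$ and $N=1$.

Take the diagonal elements of $\fg_0$ as a Cartan subalgebra. Let $\alpha_1,\dots,\alpha_{n-1}$ be the simple roots of $\mathfrak{sl}(n)$. Let $-\alpha$ and $-\tilde\alpha$ be the highest weights of the two summands of $U$. From (\ref{form}),
\begin{gather*}
(\alpha_i,\alpha_i)=2,\qquad(\alpha,\alpha_i)=-\delta_{iq},\qquad(\tilde\alpha,\alpha_i)=-\delta_{i\tilde q},\\
(\alpha,\alpha)=(\tilde\alpha,\tilde\alpha)=\tfrac12\Delta,\qquad(\alpha,\tilde\alpha)=\min(q,\tilde q)-\tfrac12\Delta .
\end{gather*}
In case (i) we keep only one of $\alpha$, $\tilde\alpha$ and the corresponding summand of $U$. The roots are linearly independent. In case (ii) this follows from $\beta\neq0$, which holds because $\frac12\beta^2\geq\min(q,\tilde q)-q\tilde q/(q+\tilde q)$. The off-diagonal Cartan integers are $0$, $-1$, $-N$ and, in case (ii), $N\min(q,\tilde q)-2$. All are non-positive integers, so these are the simple roots of a symmetrizable Kac--Moody algebra, possibly with a central summand.

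Grade this algebra by giving $-\alpha$ and $-\tilde\alpha$ degree one. Its degree zero part is $\fg_0$. Its degree one part is generated over $\mathfrak{sl}(n)$ by integrable highest weight vectors of weights $-\alpha$ and $-\tilde\alpha$, and so equals $U$. Normalize the identification so that the invariant form gives $(Z,W^\dagger)=Z\cdot W$. Invariance then gives $([Z,W^\dagger],S)=S[Z]\cdot W$, so the relations (\ref{alg}) hold.

The first representation (\ref{rho}) has as highest weight $\varpi$ the fundamental weight of the node $\alpha_{n-1}$. We use the theorem of Kac and Peterson \cite{KP}, \cite[Thm.~11.7]{kac}. For a symmetrizable Kac--Moody algebra, it states that the contravariant Hermitian form is positive definite on the root spaces and on each irreducible module of dominant integral highest weight. The degree zero part of the module of weight $\varpi$ is $\rho$, and the matrix elements of $w$ on this part obey (\ref{rules}). Therefore, for real $w$ and $\xi\in\mathbb R^n$,
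\begin{equation}
\xi^T\langle w^\dagger w\rangle\,\xi=\|w\,\xi\|^2\geq0. \label{pos}
\end{equation}

In case (i) the dilaton follows from $\omega$ and $\Sigma$. In case (ii) we also use $\rho(e,\phi)=\det(e)\,e^{\tilde q\phi/(\beta(D-2))}$. Its weight has Dynkin label $N$ at $\alpha$ and zero at the other nodes. Everything proved below for $\xi^TG\xi$ thus holds for $\omega^2e^{2\tilde q\phi/(\beta(D-2))}$ as well.

In case (iii) there is no dilaton, $q=3$, and the electric root alone gives $E_{10}$. As found in \cite{DHN} (see also \cite{HLPS}), the magnetic flux $Y\in\wedge^6\mathbb R^{10}$ lies in degree two, with
\[
[X,\hat X]=X\wedge\hat X,\qquad[X^\dagger,Y]=\iota_XY,\qquad[Y,\hat Y^\dagger]=\mu(Y,\hat Y).
\]
Here $\iota_X$ is the adjoint of $X\wedge{}$. The equation $d{*\mathcal F}+\frac12\mathcal F\wedge\mathcal F=0$ adds the constraint that the magnetic four-form has zero exterior square. With a suitable sign convention for $Y$, it changes (\ref{eom}) only by $X'=K[X]+\iota_XY$. For $Z=X+Y$, the commutator in (\ref{lax}) acquires the terms $\iota_XY+(\iota_XY)^\dagger$, which reproduce this change. Hence (\ref{lax}), (\ref{mom}) and (\ref{pos}) hold, with brackets taken in the $E_{10}$ module.

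Choose the origin of $\chi$ in the maximal interval $J$, and put $f=\xi^TG\xi$. By (\ref{mom}) and (\ref{pos}), the Hankel matrices $\big(f^{(j+k)}(0)\big)$ are Gram matrices. Such positivity is familiar for the ordinary Toda chain \cite{moser,zhang}. We need two classical theorems \cite{widder}. By Hamburger's theorem, a sequence with positive semidefinite Hankel matrices is the sequence of moments of a positive measure. By Landau's theorem, the Laplace transform of a positive measure is singular at each finite end of its interval of convergence.

Let $\nu_\xi$ be a positive measure with moments $f^{(k)}(0)$. Since $f$ is analytic, $\int\cosh(\chi E)\,d\nu_\xi$ is finite for small $\chi$. Thus $f=\int e^{\chi E}d\nu_\xi$ near zero, and this determines $\nu_\xi$ uniquely. Since $f$ is analytic on $J$, Landau's theorem extends the formula to all of $J$. By uniqueness $\nu_\xi$ is quadratic in $\xi$, so
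\begin{equation}
\det(g)\,g^{ij}(\chi)=\int_{-\infty}^{\infty}e^{\chi E}\,d\nu^{ij}(E),\qquad\chi\in J, \label{lap}
\end{equation}
with a positive matrix measure $\nu$.

Conversely, suppose the integral converged in a neighbourhood of a finite end of $J$. Then $G$ would be analytic and positive definite there, so $K$ would be bounded. By (\ref{con}), $\phi'$ and $Z$ would be bounded too, and the solution would extend past $J$. Hence $J$ is the interior of the set of convergence.

The integral can be evaluated from the initial data. If $\nu_\xi$ has finite support, $f$ is a finite sum of exponentials. Otherwise let
\begin{equation}
f_l(\chi)=\sum_{j=1}^lc_j\,e^{E_j\chi},\qquad\det\Big(f^{(i+k+1)}(0)-E_j\,f^{(i+k)}(0)\Big)_{i,k=0}^{l-1}=0, \label{gauss}
\end{equation}
with the $c_j$ fixed by $f_l^{(k)}(0)=f^{(k)}(0)$ for $k<l$. The derivatives are given algebraically by (\ref{mom}). This is the $l$-point Gauss quadrature of $\nu_\xi$, so $c_j>0$ and $f-f_l=O(\chi^{2l})$.

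Gauss quadrature underestimates the integral of a function with non-negative $2l$-th derivative, such as $E\mapsto e^{\chi E}$. We apply this to $\nu_\xi$ and to its $(l+1)$-point quadrature, and obtain $f_l\leq f_{l+1}\leq f$ on $J$. Take $\chi_1<0<\chi_2$ in $J$. In the strip $\chi_1<\operatorname{Re}\chi<\chi_2$, both $|f|$ and $|f_l|$ are at most $f(\operatorname{Re}\chi)$, which is convex. Let $\kappa$ map the strip conformally onto the unit disc with $\kappa(0)=0$. The Schwarz lemma gives
\begin{equation}
|f(\chi)-f_l(\chi)|\leq2\max\{f(\chi_1),f(\chi_2)\}\,|\kappa(\chi)|^{2l}. \label{err}
\end{equation}

Positivity also removes the need for the summation (\ref{glob}). For a cosmological background in case (i) or (ii), the element $P_0=v_0'v_0^{-1}$ is real and symmetric, and
\[
\xi^T\langle M_k^\dagger h_0M_k\rangle\,\xi=\big\|e^{\chi P_0}\,v_0(0)M_k\,\xi\big\|^2 .
\]
This is a finite sum of exponentials with non-negative coefficients. By Landau's theorem, the series (\ref{sol}) for $G$ converges on all of $J$.

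The restriction on $\Delta$ is necessary. Let $\Delta>0$ and take a diagonal cosmology (\ref{FS}). It has $J=\mathbb R$, and one component of $G$ is an exponential times $(1+c\,e^{2a\chi})^{4/\Delta}$. A Laplace transform that converges on $\mathbb R$ is entire, and this function is entire only if $4/\Delta$ is an integer. For other values its binomial series also diverges when $c\,e^{2a\chi}>1$.

There remains a range in which the series converges globally in every signature. Take one kind of flux, say electric, with $\Delta=4/N$, and assume (\ref{thr}). The component of $\alpha$ orthogonal to the $\alpha_i$ has square $\frac12\beta^2-q^2/((D-1)(D-2))\geq0$. The form is thus positive semidefinite on the root lattice.

Let $\psi$ be a vector of degree $k$ and weight $\varpi-\zeta$ in the module, and let $V$ be a standard basis tensor of $U$. The height of $\zeta$ is $O(k+1)$. The Casimir identity \cite[Cor.~2.6]{kac} and positivity on the root spaces give
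\[
2\|V^\dagger\psi\|^2\leq\big[2(\varpi+\varrho,\zeta)-(\zeta,\zeta)\big]\|\psi\|^2\leq c\,(k+1)\|\psi\|^2,
\]
where $\varrho$ is the Weyl vector. Since $V^\dagger V=VV^\dagger-\mu(V,V)$, a bound of the same form holds for $\|V\psi\|^2$. It extends to all vectors of degree $k$, because weight spaces are orthogonal. For the first representation, $(k!)^2$ in (\ref{bound}) can therefore be replaced by $k!$, also for complex tensors. The bound (\ref{geo}) becomes $(cI^2)^k/k!$, which is summable for every complex $\chi$.

The conclusions of this section are as follows.

\medskip\noindent\textbf{(C)} \emph{Let $\Delta=4/N$. Every cosmology of kind (i), (ii) or (iii) has the form (\ref{lap}) with a unique positive matrix measure. The interior of the set of convergence is the interval of existence. Each $\xi^TG\xi$ is a finite sum of exponentials or the increasing limit of the sums (\ref{gauss}), with error (\ref{err}). For the solutions (A) of kind (i) or (ii), the series (\ref{sol}) for $G$ converges on the whole interval. Both (\ref{lap}) and this convergence fail, for some cosmology of kind (i), at every other $\Delta>0$.}

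\emph{If $\Delta=4/N$, there is one kind of flux, and (\ref{thr}) holds for its rank, then the series for $G$ converges for all complex $\chi$, in every signature and for both signs of $\varepsilon$.}\medskip

The measure need not be discrete. In eleven dimensions, take $Q$ proportional to the structure constants of $\mathfrak{so}(5)$ in an orthonormal basis, so that $T(Q,Q)\propto\mathbf 1$, and normalize $Q\cdot Q=20$. Then $g=(-\chi)^{-2/3}\mathbf 1$ solves (\ref{eom}) and (\ref{con}) for $\chi<0$. Isotropic solutions of this type go back to \cite{DHHS}. Here
\[
G=(-\chi)^{-6}\,\mathbf 1=\frac{\mathbf 1}{5!}\int_0^\infty e^{\chi E}E^5\,dE .
\]
This solution has $\Sigma=0$ and is not of the form (\ref{sol}). The hypothesis on $\Sigma$ in (B) therefore cannot be dropped in general.

\section{SUMMARY AND DISCUSSION}
We have extended the solutions of \cite{FS} to fluxes with many components and to metrics with no block structure, keeping the dimension, signature and dilaton coupling arbitrary. The Melvin factor of \cite{FS} is replaced by the series (\ref{sol}). Its coefficients follow from (\ref{wick}) and, for diagonalizable $\lambda$, are the rational functions of the Kasner exponents given by (\ref{Md}). For cosmologies with one kind of flux, it covers an open dense set of initial data, and all initial data when (\ref{thr}) holds.

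The couplings $\Delta=4/N$ are singled out by the positivity in (\ref{lap}). In eleven dimensions, this gives a convergent meaning to the block of the formal $E_{10}$ exponential of \cite{KN,HLPS} that contains the metric. It does so for all Bianchi I initial data and through any number of Kasner epochs. The last statement in (C) applies also to single-form truncations of the exotic ten-dimensional theories of Hull \cite{Hull}, when the charge tensor has rank other than $4$ or $5$.

Our formulas are in general infinite series or limits, not finite expressions in elementary functions. We have proved completeness only for cosmologies. In other signatures, the solutions outside (A) are described only locally, by (\ref{mom}). It would be interesting to determine the measure $\nu$ of an oscillatory solution, and to extend (C) to the type II theories with all their forms present at once.

\end{document}
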